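\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dev}{dev}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{The tropical Hodge conjecture for integral affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact integral affine manifold of dimension $n$. We show that the rational classes in the kernel of the eigenwave of $X$ need not be classes of tropical cycles. There are counterexamples, diffeomorphic to tori, for every $n\geq 4$ and for cycles of every dimension $k$ with $1\leq k\leq n-2$. We also characterize the classes of tropical curves on an arbitrary integral affine manifold, and deduce that the tropical Hodge conjecture for curves holds when $n=3$.
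\end{abstract}

\section*{Introduction}

Let $X$ be a compact tropical manifold of dimension $n$. A tropical cycle of dimension $k$ in $X$ has a class in the tropical homology group $H_{k,k}(X,\QQ)$. Mikhalkin and Zharkov \cite{MZ} observed that this class is killed by the \emph{eigenwave}
$$\phi\colon H_{k,k}(X,\QQ)\longrightarrow H_{k+1,k-1}(X,\RR),$$
so that the elements of $\ker\phi$ play the role of Hodge classes. We say that \emph{the tropical Hodge conjecture holds for $k$-cycles on $X$} if all of them are classes of tropical cycles with rational weights, of arbitrary sign.

In \cite[Theorem 1.1]{JRS}, Jell, Rau and Shaw prove this for $k=n-1$. Their theorem applies to every tropical manifold, and no projectivity is needed. One may thus wonder whether the same is true in higher codimension. There, Amini and Piquerez \cite{AP} prove the statement for smooth projective tropical varieties which are rationally triangulable, and they conjecture it for all smooth projective ones. In the opposite direction, Kontsevich proposed to look for a counterexample among tropical abelian varieties with irrational periods. This was attempted by Zharkov \cite{Zha}, without a conclusive result; see also \cite{Bro}.

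In this article we answer the question for \emph{integral affine manifolds}, the tropical manifolds which are locally modelled on $\RR^n$. For $1\leq k\leq n-2$, we prove that the tropical Hodge conjecture holds for $k$-cycles on all compact integral affine manifolds of dimension $n$ if, and only if, $(n,k)=(3,1)$ (Theorem~\ref{main}). In particular, the theorem of Jell, Rau and Shaw does not extend to any higher codimension. Our counterexamples are not projective, so they do not contradict the conjecture of Amini and Piquerez.

In Section~\ref{s1} we recall the definitions. On an integral affine manifold, tropical homology is homology with coefficients in a local system, and the eigenwave is a connecting homomorphism.

In Section~\ref{s2} we attach to every weighted rational cell a \emph{moment}, which involves the exterior powers of $\RR$ as a $\QQ$-vector space. The class of a tropical cycle lifts to the homology of the local system of moments (Proposition~\ref{lift}), and the vanishing of the eigenwave is the first step of this lifting problem. For curves we prove that there is no other obstruction (Theorem~\ref{criterion}). Moments are of the same nature as the invariants of scissors congruence, for which we refer to \cite{Sah}. Kontsevich's proposal \cite{Zha} already seeks to obstruct cycles by additive invariants of cells with irrational vertices. In complex geometry, Bloch's example on a singular variety \cite[Appendix A]{Jan} is another instance of a secondary obstruction caused by independent parameters.

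Section~\ref{s3} contains the counterexamples. The first one is a family of manifolds of dimension $2r$ depending on real numbers $a_1,\dots,a_r$, with a class which lies in $\ker\phi$ for all values of the parameters. It is the class of a tropical curve exactly when $1,a_1,\dots,a_r$ are linearly dependent over $\QQ$ (Theorem~\ref{curves}). Hence obstructions of every order occur. For $r=2$ the manifold is the quotient of $\RR^4$ by the integer translations in the last three coordinates and by
$$(x_1,x_2,y_1,y_2)\longmapsto (x_1+1,\;x_2+x_1,\;y_1+a_1,\;y_2+a_2),$$
and one may take $a_1=\sqrt2$ and $a_2=\sqrt3$. The second counterexample has dimension $4$ and concerns cycles of codimension $2$ (Theorem~\ref{surfaces}).

In Section~\ref{s4} we show that the secondary obstruction always vanishes in dimension $3$ (Theorem~\ref{three}). We then pass to products to treat all the remaining dimensions. The outcome is summarized in Table~\ref{table}.

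\section{Integral affine manifolds and tropical homology}\label{s1}

Unless otherwise stated, all tensor, symmetric and exterior powers are taken over $\QQ$. This includes the powers $\Lambda^j\RR$, which are infinite-dimensional for $j\geq1$. We put $N=\QQ^n$, so that $\RR^n=\RR\otimes N$.

\subsection{Holonomy and homology}

An \emph{integral affine manifold} is a manifold $X$, always assumed connected, with an atlas whose transition maps lie in $\GL_n(\ZZ)\ltimes\RR^n$. Let $\widetilde X$ be its universal cover and $\pi$ the group of deck transformations. There is a local homeomorphism $\dev\colon\widetilde X\to\RR^n$ such that
$$\dev(\gamma x)=A_\gamma\dev(x)+b_\gamma\quad\text{for }\gamma\in\pi,\qquad\text{with } A_\gamma\in\GL_n(\ZZ),\ b_\gamma\in\RR^n.$$
The matrices $A_\gamma$ make $N$ a $\pi$-module. The map $\gamma\mapsto b_\gamma$ is a cocycle, and its class $[b]\in H^1(\pi,\RR\otimes N)$ is the \emph{radiance obstruction} of \cite{GH}. Composing $\dev$ with a translation changes $b$ by a coboundary, and every coboundary arises in this way. An open subset of $\widetilde X$ is called \emph{convex} if $\dev$ maps it homeomorphically onto a convex subset of $\RR^n$.

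For a $\QQ[\pi]$-module $E$, let $C_*(X,E)$ be the coinvariants of $\pi$ in $C_*(\widetilde X,\QQ)\otimes E$, where $C_*$ denotes singular chains, and let $H_*(X,E)$ be its homology. Thus $H_0(X,E)$ is the space of coinvariants of $E$. The tropical homology groups are
$$H_{p,q}(X,\QQ)=H_q(X,\Lambda^pN)\quad\text{and}\quad H_{p,q}(X,\RR)=H_q(X,\RR\otimes\Lambda^pN).$$
If $\gamma\in\pi$ fixes $m\in E$, a path from a point $x$ to $\gamma x$ with coefficient $m$ is a cycle. We write $[\gamma]\otimes m$ for its class in $H_1(X,E)$.

\subsection{Tropical cycles}

A \emph{rational $k$-cell} is a chain $\sigma\otimes w$, with $\sigma\colon\Delta^k\to\widetilde X$, satisfying the following conditions. The map $\dev\circ\,\sigma$ is affine, and there is a subspace $T\subset N$ of dimension $k$ such that $w\in\Lambda^kT$ and the image of $\dev\circ\,\sigma$ lies in a translate of $\RR\otimes T$. A \emph{tropical $k$-cycle} is a finite sum of rational $k$-cells whose boundary vanishes in $C_{k-1}(X,\Lambda^kN)$.

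A tropical cycle in the usual sense \cite{MZ,JRS} is a balanced weighted rational polyhedral complex. When $X$ is compact, its class is obtained by triangulating it and giving each simplex its weight times its integral volume element. This is a tropical cycle in our sense. Conversely, let $k=1$. After discarding constant simplices, cutting the segments at their intersections and adding the weights of those which coincide, a tropical $1$-cycle in our sense becomes a balanced graph with rational slopes and rational weights. We call it a \emph{tropical curve}. Hence both our negative and our positive results hold for the usual notion.

\subsection{The eigenwave}\label{wave}

On an integral affine manifold, the eigenwave is the cap product with the radiance obstruction, followed by the exterior product of the coefficients (see \cite{MZ}). Equivalently, let $\pi$ act on $E^k=\Lambda^kN\oplus(\RR\otimes\Lambda^{k+1}N)$ by
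$$\gamma(w,y)=(A_\gamma w,\;A_\gamma y+b_\gamma\wedge A_\gamma w).$$
Then, up to sign, $\phi\colon H_q(X,\Lambda^kN)\to H_{q-1}(X,\RR\otimes\Lambda^{k+1}N)$ is the connecting homomorphism of
$$0\longrightarrow\RR\otimes\Lambda^{k+1}N\longrightarrow E^k\longrightarrow\Lambda^kN\longrightarrow0.$$
Thus a class lies in $\ker\phi$ if, and only if, it lifts to $H_q(X,E^k)$.

\section{Moments of tropical cycles}\label{s2}

\subsection{The local system of moments}

We endow $\Lambda\RR\otimes\Lambda N$ with the product $(s\otimes u)(t\otimes v)=(s\wedge t)\otimes(u\wedge v)$, and we identify $\Lambda N$ with $\Lambda^0\RR\otimes\Lambda N$. A point $x\in\RR^n=\RR\otimes N$ defines an element $\hat x\in\Lambda^1\RR\otimes\Lambda^1N$. For $v\in N$ the elements $v$ and $\hat v=1\otimes v$ are therefore different. The elements $\hat x$ commute with each other and satisfy $\hat x^{n+1}=0$, so that $\exp(\hat x)$ is defined and $\exp(\hat x+\hat y)=\exp(\hat x)\exp(\hat y)$. We put
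$$\MM^k=\bigoplus_{j\geq0}\Lambda^j\RR\otimes\Lambda^{k+j}N.$$
We call $j$ the \emph{degree}, and we write $\MM^k_{\geq d}$ for the part of degree at least $d$. The group $\pi$ acts on $\MM^k$ by
$$\gamma m=\exp(\hat b_\gamma)\,A_\gamma m,$$
and preserves the subspaces $\MM^k_{\geq d}$. We have $\MM^k/\MM^k_{\geq1}=\Lambda^kN$ and $\MM^k/\MM^k_{\geq2}=E^k$.

We will also use the quotient $\overline\MM{}^k$ of $\MM^k$ obtained by replacing $\RR$ with $\RR/\QQ$. Translations by rational vectors act trivially on it.

The \emph{moment} of a pair $(x,w)\in\RR^n\times\Lambda^kN$ is
$$\mu(x,w)=\exp(\hat x)\,w\in\MM^k.$$
It is linear in $w$ and satisfies $\gamma\mu(x,w)=\mu(A_\gamma x+b_\gamma,A_\gamma w)$.

\begin{prop}\label{lift}
The class of a tropical $k$-cycle lies in the image of $H_k(X,\MM^k)\to H_k(X,\Lambda^kN)$. In particular it lifts to $H_k(X,\overline\MM{}^k)$.
\end{prop}

\begin{proof}
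For a singular simplex $\sigma$ of $\widetilde X$, let $x_\sigma$ be the image under $\dev$ of its first vertex. By equivariance, $\sigma\otimes w\mapsto\sigma\otimes\mu(x_\sigma,w)$ defines a linear section $\iota$ of $C_*(X,\MM^k)\to C_*(X,\Lambda^kN)$. Let $\sigma\otimes w$ be a rational $k$-cell. If $x$ and $y$ lie in the image of $\dev\circ\,\sigma$ then $y-x\in\RR\otimes T$. Hence $(\hat y-\hat x)w=0$ and $\mu(y,w)=\mu(x,w)$. It follows that $\partial\iota(\sigma\otimes w)=\iota\partial(\sigma\otimes w)$. So $\iota$ sends a tropical cycle to a cycle.
\end{proof}

\subsection{Systems of forces}

In the rest of this section $k=1$. Let $U\subset\RR^n$ be a non-empty convex open set. A \emph{system of forces} in $U$ is an element of $\QQ[U]\otimes N$, that is, a finite sum of symbols $(x,w)$ with $x\in U$ and $w\in N$, linear in $w$. We say that it \emph{bounds in $U$} if it is a sum of systems of the form
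$$(x+tw,w)-(x,w),\qquad t\in\RR,\quad x,\,x+tw\in U.$$
These are the boundaries of the rational $1$-cells of $U$. Let $F(U)$ be the quotient of $\QQ[U]\otimes N$ by the systems which bound in $U$. The moment induces a linear map $\mu\colon F(U)\to\MM^1$.

The first step of the following proof is analogous to Bloch's nilpotence theorem for zero-cycles on an abelian variety \cite{Blo}.

\begin{lem}\label{global}
The map $\mu\colon F(\RR^n)\to\MM^1$ is an isomorphism.
\end{lem}

\begin{proof}
Let $S=\QQ[\RR^n]$ be the group ring and $I$ its augmentation ideal. For $w\in N$, let $I_w$ be the ideal generated by the elements $[tw]-1$ with $t\in\RR$. Then $F=F(\RR^n)$ is the $S$-module $(S\otimes N)/\sum_wI_w\otimes w$.

Let $u,w\in N$. The equality $[tu]=[t(u+w)][-tw]$ gives $I_u\subset I_{u+w}+I_w$. The ideal $I_uI_{u+w}$ kills the classes of $1\otimes u$ and $1\otimes(u+w)$ in $F$, hence that of $1\otimes w$. Since $I_w$ also kills it, we get $I_u^2F=0$. As $I=I_{u_1}+\dots+I_{u_n}$ for a basis $(u_i)$ of $N$, it follows that $I^{n+1}F=0$.

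The map $[x]\mapsto\sum_jx^j/j!$ identifies $S/I^{n+1}$ with the quotient of $\Sym(\RR^n)$ by its part of degree greater than $n$. Its inverse is induced by $x\mapsto\log[x]$, which is additive and hence $\QQ$-linear. The image of $I_w$ is the ideal generated by the elements $tw$. Therefore $F=\bigoplus_{j=0}^nF_j$, where $F_j$ is the quotient of $\Sym^j(\RR^n)\otimes N$ by the multiples of the elements $(tw)\otimes w$. The moment becomes the map
$$(t_1u_1)\cdots(t_ju_j)\otimes w\longmapsto(t_1\wedge\dots\wedge t_j)\otimes(u_1\wedge\dots\wedge u_j\wedge w),\qquad t_i\in\RR,\ u_i\in N.$$
By polarization, $(tu)\otimes w=-(tw)\otimes u$ in $F$. The left-hand side above thus changes sign when $w$ is exchanged with any $u_i$, and so it is alternating in $(u_1,\dots,u_j,w)$. It is invariant under permutations of the pairs $(t_i,u_i)$, hence it is also alternating in $(t_1,\dots,t_j)$. The formula read from right to left therefore defines an inverse of $\mu$.
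\end{proof}

\begin{prop}\label{local}
For every non-empty convex open set $U\subset\RR^n$, the map $\mu\colon F(U)\to\MM^1$ is an isomorphism.
\end{prop}

\begin{proof}
After a translation we may assume that $0\in U$. Fix $x\in U$ and $w\in N$. We claim that the class of $(sx,w)$ in $F(U)$ is a polynomial function of $s\in\QQ\cap[0,1]$ of degree less than $n$.

The system $d=\sum_{i=0}^n(-1)^i\binom ni(ix,w)$ has moment $(1-\exp\hat x)^nw=0$. By Lemma~\ref{global} it is the boundary of finitely many rational $1$-cells of $\RR^n$. The segment $[0,x]$ is a compact subset of $U$. So, for every large integer $q$ and every integer $l$ with $0\leq l\leq q-n$, the map $y\mapsto(lx+y)/q$ sends all these cells into $U$. We keep the same vectors $w$ on the images, which are again rational cells. Hence the sequence $l\mapsto(lx/q,w)\in F(U)$, for $0\leq l\leq q$, has vanishing $n$-th differences, and is given by a polynomial in $l/q$ of degree less than $n$. Comparing two values of $q$ with a common multiple shows that this polynomial is independent of $q$. This proves the claim.

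Let $f=\sum(x_i,w_i)$ be a system in $U$ with $\mu(f)=0$, and put $f_s=\sum(sx_i,w_i)$. By Lemma~\ref{global}, $f$ bounds in $\RR^n$. By scaling, $f_s$ bounds in $U$ for all small rational $s>0$. The class of $f_s$ is polynomial in $s$, so it also vanishes at $s=1$. Hence $\mu$ is injective.

Finally, for any $x\in\RR^n$, the element $\mu(sx,w)$ is polynomial in $s\in\QQ$ and lies in $\mu(F(U))$ for small $s$. So it lies there for $s=1$, and surjectivity follows from Lemma~\ref{global}.
\end{proof}

\subsection{Classes of tropical curves}

We can now prove the converse of Proposition~\ref{lift} for curves.

\begin{theo}\label{criterion}
Let $X$ be an integral affine manifold. A class $z\in H_1(X,N)$ is the class of a tropical curve if, and only if, it lifts to $H_1(X,\MM^1)$.
\end{theo}

\begin{proof}
One implication is Proposition~\ref{lift}. For the other, let $\sum_i\sigma_i\otimes m_i$ be a cycle lifting $z$, and let $w_i\in N$ be the part of degree $0$ of $m_i$. After subdivision, each path $\sigma_i$ lies in a convex open set $U_i\subset\widetilde X$. Let $p_i^-$ and $p_i^+$ be its initial and final points, and let $P$ be a set of representatives of the $\pi$-orbits of all these points. Write $p_i^\pm=\gamma_i^\pm q_i^\pm$ with $q_i^\pm\in P$. For $q\in P$, choose a convex neighbourhood $U_q$ small enough that $U_i^\pm:=\gamma_i^\pm U_{q_i^\pm}$ is always contained in $U_i$.

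By Proposition~\ref{local} there is a system of forces $f_i^\pm$ in $U_i^\pm$ with moment $m_i$. By the same proposition, $f_i^+-f_i^-=\partial c_i$ for a sum $c_i$ of rational cells of $U_i$. For $q\in P$, let $\sum_q$ denote a sum over the pairs $(i,\pm)$ such that $q_i^\pm=q$. The cycle condition reads $\sum_q\pm(\gamma_i^\pm)^{-1}m_i=0$. Hence
$$\textstyle\sum_q\pm(\gamma_i^\pm)^{-1}f_i^\pm=\partial c_q$$
for a sum $c_q$ of rational cells of $U_q$. Then $Z=\sum_ic_i-\sum_{q\in P}c_q$ is a tropical $1$-cycle.

It remains to compute its class. The vectors of $f_i^\pm$ add up to $w_i$, so there is a singular $1$-chain $h_i^\pm$ in $U_i^\pm$, with coefficients in $N$, such that $\partial h_i^\pm=f_i^\pm-(p_i^\pm,w_i)$. The chains
$$c_i-\sigma_i\otimes w_i-h_i^++h_i^-\qquad\text{and}\qquad\textstyle c_q-\sum_q\pm(\gamma_i^\pm)^{-1}h_i^\pm$$
are cycles in the contractible sets $U_i$ and $U_q$, hence they are boundaries. Subtracting the sum of the latter from the sum of the former shows that $Z-\sum_i\sigma_i\otimes w_i$ is a boundary in $C_*(X,N)$.
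\end{proof}

\section{Counterexamples with unipotent holonomy}\label{s3}

We now construct classes which lift to $E^k$ but not to $\MM^k$. We first describe the two families of manifolds and state the results. The proofs occupy the rest of the section.

Let $r\geq2$ and let $e_1,\dots,e_r,f_1,\dots,f_r$ be the standard basis of $N=\QQ^{2r}$. Define $A\in\GL_{2r}(\ZZ)$ by
$$Ae_i=e_i+e_{i+1}\quad(i<r),\qquad Ae_r=e_r,\qquad Af_i=f_i.$$
For $v\in\RR^{2r}$ we denote by $\tau_v$ the translation by $v$. Given $a=a_1f_1+\dots+a_rf_r$ with $a_i\in\RR$, let $X_a$ be the quotient of $\RR^{2r}$ by the group generated by
$$\gamma\colon x\mapsto Ax+e_1+a\qquad\text{and}\qquad\tau_{e_2},\dots,\tau_{e_r},\tau_{f_1},\dots,\tau_{f_r}.$$
The map $\gamma$ normalizes this lattice of translations and increases the first coordinate by $1$. So $X_a$ is a compact integral affine manifold, fibred in tori over a circle.

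\begin{theo}[Curves]\label{curves}
The class $z=[\gamma]\otimes e_r+[\tau_{e_r}]\otimes e_1\in H_{1,1}(X_a,\QQ)$ lies in the kernel of the eigenwave. The following conditions are equivalent.
\begin{enumerate}
\item The class $z$ is the class of a tropical curve.
\item The class $z$ lifts to $H_1(X_a,\overline\MM{}^1)$.
\item The numbers $1,a_1,\dots,a_r$ are linearly dependent over $\QQ$.
\end{enumerate}
\end{theo}

For the second family we take $r=2$ and the same matrix $A$. Let $Y_a$ be the quotient of $\RR^4$ by the group generated by the four commuting maps
$$g_0\colon x\mapsto Ax+e_1,\qquad g_1=\tau_{f_1+a_1e_2},\qquad g_2=\tau_{f_2+a_2e_2},\qquad g_3=\tau_{e_2}.$$
It is again a compact integral affine manifold. The subgroup $\langle g_1,g_2\rangle\simeq\ZZ^2$ acts trivially on $N$, so its fundamental class with coefficient $f_1\wedge f_2$ defines a class in $H_{2,2}(Y_a,\QQ)$.

\begin{theo}[Codimension two]\label{surfaces}
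The class $z=(g_1\wedge g_2)\otimes(f_1\wedge f_2)\in H_{2,2}(Y_a,\QQ)$ lies in the kernel of the eigenwave. If $1,a_1,a_2$ are linearly independent over $\QQ$, then $z$ does not lift to $H_2(Y_a,\overline\MM{}^2)$. In particular, it is not the class of a tropical cycle.
\end{theo}

\subsection{Proof of Theorem \ref{curves}}

Let $\delta\colon H_1(X_a,N)\to H_0(X_a,\MM^1_{\geq1})$ be the connecting homomorphism. Up to sign, $\delta(z)$ is represented by $(\gamma-1)e_r+(\tau_{e_r}-1)e_1$, computed in $\MM^1$. We have $\exp(\hat e_i)=1+\hat e_i$ and $\hat e_1e_r+\hat e_re_1=0$, so this element equals
\begin{equation}\label{obs}
o=(\exp\hat a-1)e_r+(\exp\hat a-1)\hat e_1e_r.
\end{equation}
Its part of degree $1$ is $\hat ae_r=(A-1)(\hat ae_{r-1})$, which vanishes in the coinvariants of $\RR\otimes\Lambda^2N$. Hence $\phi(z)=0$.

Let $D=\log A$, extended to $\Lambda N$ as a derivation. It kills the $f_i$, so it commutes with multiplication by $\hat a$, and
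\begin{equation}\label{unit}
\exp(\hat a)A-1=\exp(\hat a+D)-1=\Bigl(\sum_{j\geq0}\frac{(\hat a+D)^j}{(j+1)!}\Bigr)(\hat a+D).
\end{equation}
The first factor on the right is invertible because $\hat a+D$ is nilpotent. On the span of $e_1,\dots,e_r$ we have $D^r=0$, and the image of $D^{r-1}$ is $\QQ e_r$.

\begin{description}
\item[1 implies 2.] This is Proposition~\ref{lift}.

\item[2 implies 3.] We work in $\overline\MM{}^1$. There, the integer translations act trivially, $\gamma$ acts by $\exp(\hat a)A$, and $o=(\gamma-1)e_r$. If $z$ lifts, then $o=-(\gamma-1)m'$ for some $m'$ with no part of degree $0$. So $m=e_r+m'$ is fixed by $\gamma$, and $(\hat a+D)m=0$ by \eqref{unit}.

Both $\hat a$ and $D$ preserve the number of factors $e_i$ in a monomial of $\Lambda N$. We may thus replace $m$ by the sum of its terms having exactly one such factor. Then $D^rm=0$, and therefore
$$\hat a^rm=(-D)^rm=0.$$
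The part of degree $r$ of this equality is
$$\hat a^re_r=r!\,(a_1\wedge\dots\wedge a_r)\otimes(f_1\wedge\dots\wedge f_r\wedge e_r)=0.$$
Hence $a_1\wedge\dots\wedge a_r=0$ in $\Lambda^r(\RR/\QQ)$, which is condition 3.

\item[3 implies 1.] Let $J$ be the kernel of $\MM^1_{\geq2}\to\overline\MM{}^1$. It is stable under $\hat a$ and $D$. It is spanned by the elements $(1\wedge s)\otimes u$, where $j\geq2$, $s\in\Lambda^{j-1}\RR$, and $u\in\Lambda^{j+1}N$ is a monomial. Such a monomial can be written $v\wedge u'$ with $v$ a basis vector other than $e_1$, and then
$$(1\wedge s)\otimes u=\hat v\,(s\otimes u')=(\tau_v-1)(s\otimes u').$$
As $s\otimes u'\in\MM^1_{\geq1}$, the image of $J$ in $H_0(X_a,\MM^1_{\geq1})$ is zero.

Choose $u_0=e_r,u_1,\dots,u_{r-1}$ in the span of the $e_i$ such that $Du_j=-u_{j-1}$ for $j\geq1$, and put
$$m'=\sum_{j=1}^{r-1}\hat a^ju_j\in\MM^1_{\geq1}.$$
Then $(\hat a+D)(e_r+m')=\hat a^ru_{r-1}$, and this element belongs to $J$ by condition 3. By \eqref{unit},
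$$(\exp\hat a-1)e_r\equiv-(\exp(\hat a)A-1)m'\pmod J.$$
Multiplication by $\hat e_1$ sends $\MM^1_{\geq1}$ into $J$. So the left-hand side is congruent to $o$, by \eqref{obs}, and the right-hand side is congruent to $-(\gamma-1)m'$. Hence $\delta(z)=0$, and we conclude by Theorem~\ref{criterion}. \qed
\end{description}

\begin{rem}
The last computation, carried out modulo $\MM^1_{\geq r}$, shows that $z$ lifts to $\MM^1/\MM^1_{\geq r}$ for every $a$. Thus the criterion of Theorem~\ref{criterion} cannot be truncated at any degree independent of $X$. Notice also that the parameters $a$ for which $z$ is the class of a curve form a dense countable union of hyperplanes of $\RR^r$.
\end{rem}

\subsection{Proof of Theorem \ref{surfaces}}

The manifold $Y_a$ is aspherical, with fundamental group $\ZZ^4$ generated by the $g_i$. For every module $E$, its homology is computed by the Koszul complex $\Lambda(\QQ^4)\otimes E$, in which
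$$\partial(g_i\wedge g_j\otimes m)=g_j\otimes(g_i-1)m-g_i\otimes(g_j-1)m.$$
Put $f=f_1\wedge f_2$. In $\MM^2$ we have $(g_i-1)f=a_i\otimes(e_2\wedge f)$ for $i=1,2$. So $\phi(z)$ is a linear combination, with real coefficients, of the classes of the chains $g_i\otimes(e_2\wedge f)$. In the complex with coefficients in $\Lambda^3N$ we have
$$g_i\otimes(e_2\wedge f)=\partial\bigl(g_0\wedge g_i\otimes(e_1\wedge f)\bigr).$$
Hence $\phi(z)=0$.

Now let $c=\sum_{i<j}g_i\wedge g_j\otimes m_{ij}$ be a cycle with coefficients in $\overline\MM{}^2$. On this module,
$$g_0-1=A-1,\qquad g_1-1=a_1\otimes e_2,\qquad g_2-1=a_2\otimes e_2,\qquad g_3-1=0.$$
The vanishing of the coefficients of $g_1$, $g_2$ and $g_0$ in $\partial c$ gives
\begin{align}
(A-1)m_{01}&=(a_2\otimes e_2)\,m_{12},\label{k1}\\
(A-1)m_{02}&=-(a_1\otimes e_2)\,m_{12},\label{k2}\\
(a_1\otimes e_2)\,m_{01}+(a_2\otimes e_2)\,m_{02}&=0.\label{k0}
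\end{align}
Let $s\in\QQ$ be the coefficient of $f$ in $m_{12}$, and let $s_i\in\RR/\QQ$ be the coefficient of $e_1\wedge f$ in $m_{0i}$. Comparing the coefficients of $e_2\wedge f$ in \eqref{k1} and \eqref{k2}, we find $s_1=sa_2$ and $s_2=-sa_1$. The coefficient of $e_2\wedge e_1\wedge f$ in \eqref{k0} is then
$$0=a_1\wedge s_1+a_2\wedge s_2=2s\,a_1\wedge a_2\in\Lambda^2(\RR/\QQ).$$
If $1,a_1,a_2$ are linearly independent, this forces $s=0$.

On the other hand, in the complex with coefficients in $\Lambda^2N$, every boundary has its coefficients in $(A-1)\Lambda^2N\subset e_2\wedge N$. Hence $s=1$ for every cycle representing $z$. So $c$ does not lift $z$, and the last assertion follows from Proposition~\ref{lift}. \qed

\subsection{Geometry of the examples}

Let $r=2$. Both $X_a$ and $Y_a$ are bundles over a circle whose fibre is a $3$-torus and whose monodromy is a translation. Hence they are diffeomorphic to a $4$-torus. They are not projective. Indeed, the circles in the direction $e_2$ are effective tropical curves, and their class $[\tau_{e_2}]\otimes(A-1)e_1$ is zero.

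In \cite{JRS}, tropical manifolds carry a rational polyhedral structure. Let us check that $X_a$ and $Y_a$ have one. For $a=0$ they coincide, and a fine cubical grid on $[0,1]^4$ descends to the quotient. In general, choose continuous piecewise affine functions $p_i\colon\RR\to\RR$ with integer slopes such that $p_i(t+1)=p_i(t)+a_i$. In the coordinates $(x_1,x_2,y_1,y_2)$, the maps
$$x\mapsto x+p_1(x_1)f_1+p_2(x_1)f_2\qquad\text{and}\qquad x\mapsto x+\bigl(p_1(y_1)+p_2(y_2)\bigr)e_2$$
induce homeomorphisms $X_0\to X_a$ and $Y_0\to Y_a$. Cut the grid along the coordinate hyperplanes where these maps fail to be affine. They are then integral affine on every cell, so the images of the cells form rational polyhedral structures.

\section{Application to the tropical Hodge conjecture}\label{s4}

\subsection{Manifolds of dimension $3$}

In dimension $3$ the module $\MM^1$ still has a part of degree $2$. We show that it causes no obstruction.

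\begin{theo}\label{three}
Let $X$ be an integral affine manifold of dimension $3$. Every class $z\in H_{1,1}(X,\QQ)$ with $\phi(z)=0$ is the class of a tropical curve.
\end{theo}

\begin{proof}
We first choose a $\QQ$-subspace $V\subset\RR$ such that $b_\gamma\in V\otimes N$ for all $\gamma$ and such that
\begin{equation}\label{surj}
\phi\colon H_1(X,\Lambda^2N)\longrightarrow V\otimes H_0(X,\Lambda^3N)
\end{equation}
is surjective. If $X$ is not orientable then $H_0(X,\Lambda^3N)=0$, and we take $V=\RR$. If $X$ is orientable, we identify $\Lambda^3N$ with $\QQ$ and $\Lambda^2N$ with the dual of $N$. Then $\phi\colon H_1(X,\Lambda^2N)\to\RR$ is, up to sign, the pairing with $[b]$. Let $V$ be its image. By the universal coefficient theorem,
$$H^1\bigl(\pi,(\RR/V)\otimes N\bigr)=\Hom_\QQ\bigl(H_1(X,\Lambda^2N),\RR/V\bigr),$$
so the image of $[b]$ in this group is zero. After composing $\dev$ with a translation, we have $b_\gamma\in V\otimes N$ for all $\gamma$, as required.

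The space $K=(V\otimes\Lambda^2N)\oplus(\Lambda^2V\otimes\Lambda^3N)$ is now a $\pi$-submodule of $\MM^1$, and so is $N\oplus K$. We have an exact sequence
$$V\otimes H_1(X,\Lambda^2N)\longrightarrow\Lambda^2V\otimes H_0(X,\Lambda^3N)\longrightarrow H_0(X,K)\longrightarrow V\otimes H_0(X,\Lambda^2N).$$
By the definition of the action of $\pi$, the first map is $v\otimes\eta\mapsto\pm v\wedge\phi(\eta)$. It is surjective because \eqref{surj} is. Hence the last map is injective, and $H_0(X,K)$ embeds into $\RR\otimes H_0(X,\Lambda^2N)$.

The obstruction to lifting $z$ to $H_1(X,N\oplus K)$ lies in $H_0(X,K)$, and its image under this embedding is $\pm\phi(z)=0$. So $z$ lifts to $H_1(X,\MM^1)$, and Theorem~\ref{criterion} applies.
\end{proof}

\subsection{Products with circles}

\begin{lem}\label{product}
Let $X$ be an integral affine manifold and let $z\in H_{k,k}(X,\QQ)$ be a class in $\ker\phi$ which does not lift to $H_k(X,\overline\MM{}^k)$. Let $0\leq l\leq d$ and $X'=X\times(\RR/\ZZ)^d$. Then the tropical Hodge conjecture fails for $(k+l)$-cycles on $X'$.
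\end{lem}

\begin{proof}
Let $h_1,\dots,h_d$ be the standard basis of $\QQ^d$ and put $h=h_1\wedge\dots\wedge h_l$. Let $T$ be the subtorus of $(\RR/\ZZ)^d$ spanned by $h_1,\dots,h_l$. We consider the cross product
$$z'=z\times([T]\otimes h)\in H_{k+l,k+l}(X',\QQ).$$

The map $m\mapsto mh$, from the module $E^k$ of $X$ to the module $E^{k+l}$ of $X'$, commutes with $\pi$. Its image is fixed by $\tau_{h_1},\dots,\tau_{h_l}$. So it is a map of local systems on $X\times T$. Applying it to the cross product of a lift of $z$ with $[T]$ gives a lift of $z'$ to $E^{k+l}$. Hence $\phi(z')=0$.

Suppose that $z'$ is the class of a tropical cycle. By Proposition~\ref{lift} it lifts to the module $\overline\MM{}^{k+l}$ of $X'$, on which $\ZZ^d$ acts trivially. Take the K\"unneth component of this lift along $[T]$. Then expand its coefficients in the monomials in $h_1,\dots,h_d$ and keep the coefficient of $h$. The last operation is a $\pi$-linear map to the module $\overline\MM{}^k$ of $X$. We obtain a lift of $z$ to $H_k(X,\overline\MM{}^k)$, which is a contradiction.
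\end{proof}

\subsection{Conclusion in all dimensions}

\begin{theo}\label{main}
Let $1\leq k\leq n-2$. The tropical Hodge conjecture holds for $k$-cycles on all compact integral affine manifolds of dimension $n$ if, and only if, $(n,k)=(3,1)$. In every other case there is a counterexample diffeomorphic to a torus.
\end{theo}

\begin{proof}
The case $n=3$ is Theorem~\ref{three}. Let $n\geq4$, and take $r=2$, $a_1=\sqrt2$ and $a_2=\sqrt3$. If $k\leq n-3$, we apply Lemma~\ref{product} to the class of Theorem~\ref{curves} on $X_a$, with $d=n-4$ and $l=k-1$. If $k=n-2$, we apply it to the class of Theorem~\ref{surfaces} on $Y_a$, with $l=d=n-4$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
$n$ & $k$ & Conjecture & Reference or counterexample\\
\hline
any & $n-1$ & holds & \cite[Theorem 1.1]{JRS}, given a rational polyhedral structure\\
$3$ & $1$ & holds & Theorem \ref{three}\\
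$\geq4$ & $1\leq k\leq n-3$ & fails & $X_a\times(\RR/\ZZ)^{n-4}$\\
$\geq4$ & $n-2$ & fails & $Y_a\times(\RR/\ZZ)^{n-4}$\\
\hline
\end{tabular}
\caption{The tropical Hodge conjecture for $k$-cycles on compact integral affine $n$-manifolds}\label{table}
\end{table}

\begin{thebibliography}{JRS18}

\bibitem[AP20]{AP}
O.~Amini and M.~Piquerez.
\newblock Tropical Clemens--Schmid sequence and existence of tropical cycles with a given cohomology class.
\newblock arXiv:2012.13142, 2020.

\bibitem[Blo76]{Blo}
S.~Bloch.
\newblock Some elementary theorems about algebraic cycles on abelian varieties.
\newblock {\em Invent. Math.}, 37:215--228, 1976.

\bibitem[Bro26]{Bro}
P.~Brosnan.
\newblock Discriminants of Hermitian forms, maximal degenerations and Kontsevich's tropical approach to the Hodge conjecture.
\newblock arXiv:2609.14169, 2026.

\bibitem[GH84]{GH}
W.~Goldman and M.~W. Hirsch.
\newblock The radiance obstruction and parallel forms on affine manifolds.
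\newblock {\em Trans. Amer. Math. Soc.}, 286:629--649, 1984.

\bibitem[Jan90]{Jan}
U.~Jannsen.
\newblock {\em Mixed motives and algebraic $K$-theory}.
\newblock Lecture Notes in Mathematics 1400. Springer, 1990.
\newblock With appendices by S.~Bloch and C.~Schoen.

\bibitem[JRS18]{JRS}
P.~Jell, J.~Rau and K.~Shaw.
\newblock Lefschetz $(1,1)$-theorem in tropical geometry.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 2, Article 11, 2018.

\bibitem[MZ14]{MZ}
G.~Mikhalkin and I.~Zharkov.
\newblock Tropical eigenwave and intermediate Jacobians.
\newblock In {\em Homological mirror symmetry and tropical geometry}, pages 309--349. Springer, 2014.

\bibitem[Sah79]{Sah}
C.-H. Sah.
\newblock {\em Hilbert's third problem: scissors congruence}.
\newblock Research Notes in Mathematics 33. Pitman, 1979.

\bibitem[Zha20]{Zha}
I.~Zharkov.
\newblock Tropical abelian varieties, Weil classes and the Hodge conjecture.
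\newblock arXiv:2002.02347, 2020.

\end{thebibliography}

\end{document}
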